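\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
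\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Abelian covers of subvarieties of semi-abelian varieties]{Cell structure of abelian covers of subvarieties of complex semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Maxim and Wang proved that a generic infinite cyclic cover of an $n$-dimensional smooth closed subvariety of a semi-abelian variety is, up to homotopy, a finite complex with $n$-cells attached. We extend their theorem to abelian covers of every rank, with no genericity assumption, and to local complete intersections. All but finitely many cells have dimension in an explicit interval around $n$. For every semi-abelian variety and every infinite cover of it, both ends of the resulting universal interval are attained. In a simple abelian variety, $n$-cells suffice for every cover. For a generic cover of rank $r$, cells of dimensions $n-r+1,\dots,n$ suffice. The proofs combine stratified Morse theory with the Ax--Schanuel theorem.
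\end{abstract}

\maketitle

\tableofcontents

%=====================================
\section{Introduction}

Let $G$ be a complex \emph{semi-abelian variety}, so that there is an exact sequence of algebraic groups
$$0\to T\to G\to A\to 0$$
with $T$ a torus and $A$ an abelian variety. Write $G=\fg/\Lambda$, where $\fg$ is the Lie algebra and $\Lambda=\pi_1(G)$. A subgroup $H\subset\Lambda$ determines a cover $G^H=\fg/H$ of $G$. For a closed, possibly reducible, subvariety $X\subset G$, let $X^H$ be its preimage in $G^H$. If $X$ is smooth and connected, we may take for $G$ its Albanese variety, and then every connected abelian cover of $X$ is a finite cover of some $X^H$.

When $H$ has infinite index, $X^H$ is seldom of finite homotopy type. We ask in which dimensions it needs infinitely many cells. The starting point is a theorem of Liu, Maxim and Wang.

\begin{theorem}[{\cite[Theorem 1.1]{LMW1}}]\label{lmw}
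If $X\subset G$ is smooth, closed and connected of dimension $n$, then the infinite cyclic cover of $X$ given by a generic homomorphism $\pi_1(X)\to\Z$ is obtained, up to homotopy, by attaching $n$-cells to a finite CW complex.
\end{theorem}

For special homomorphisms, and for covers of higher rank, this conclusion can fail because of the \emph{semi-abelian subvarieties} of $G$, that is, its connected algebraic subgroups. For such a subgroup $B$, with Lie algebra $\fb$, put
$$\Lambda_B=\Lambda\cap\fb=\pi_1(B),\qquad \rho_H(B)=\rk(H\cap\Lambda_B).$$
We call $B$ \emph{$H$-degenerate} if $H+\Lambda_B$ has infinite index in $\Lambda$. In that case $B^H$ has infinitely many components, each homotopy equivalent to $(S^1)^{\rho_H(B)}$. Given a set $\BB$ of semi-abelian subvarieties, let $\BB(H)$ consist of $0$ and of all semi-abelian subvarieties of the $H$-degenerate members of $\BB$. Set
\begin{equation}\label{de}
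d=\max_{B\in\BB(H)}\dim B,\qquad e=\max_{B\in\BB(H)}\big(\rho_H(B)-\dim B\big).
\end{equation}
Since $\rk\Lambda_B\le 2\dim B$, we have $0\le e\le d$.

Our main theorem treats all subgroups $H$ at once (see Section \ref{proofs}).

\begin{theorem}\label{main}
Let $X\subset G$ be a closed subvariety which is a local complete intersection of pure dimension $n$. There is a finite set $\BB$ of semi-abelian subvarieties of $G$ with the following property. For every subgroup $H\subset\Lambda$, the cover $X^H$ is homotopy equivalent to a finite CW complex with cells attached whose dimensions $k$ satisfy
$$n-d\le k\le n+e.$$
For an arbitrary closed subvariety of dimension $n$, the same holds with the lower bound omitted.
\end{theorem}

Enlarging $\BB$ to the set of all semi-abelian subvarieties gives numbers $d$ and $e$ which depend only on $G$ and $H$. By the next result, both of these universal bounds are attained for every $G$, every $H$ of infinite index, and every $n$ with $d\le n<\dim G$.

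\begin{theorem}[optimality]\label{sharp}
Let $B\subset G$ be a semi-abelian subvariety, and let $\dim B\le n<\dim G$. There is a smooth connected closed subvariety $X\subset G$ of dimension $n$ such that, whenever $B$ is $H$-degenerate,
$$\dim H_k(X^H;\Q)=\infty\quad\text{for}\quad n-\dim B\le k\le n+\rho_H(B)-\dim B.$$
\end{theorem}

For an individual $X$ a shorter interval may suffice, and we do not determine the shortest one. Theorem \ref{main} has the following consequences.

\begin{corollary}[middle-dimensional cells]\label{middle}
The following conditions on $H\subset\Lambda$ are equivalent:
\begin{enumerate}
\item No non-zero semi-abelian subvariety of $G$ is $H$-degenerate.
\item For every $n$ and every closed local complete intersection $X\subset G$ of pure dimension $n$, the cover $X^H$ is homotopy equivalent to a finite CW complex with $n$-cells attached.
\end{enumerate}
If $G$ is a simple abelian variety, they hold for every $H$, including $H=0$.
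\end{corollary}

\begin{corollary}[generic covers of any rank]\label{generic}
Let $X\subset G$ be a closed local complete intersection of pure dimension $n$. Let $H$ be the kernel of a generic homomorphism $\Lambda\to\Z^r$, where $1\le r\le\rk\Lambda$. Then $X^H$ is homotopy equivalent to a finite CW complex with cells attached of dimensions
$$n-r+1\le k\le n.$$
If $G$ is an abelian variety, the range is $n-\lfloor (r-1)/2\rfloor\le k\le n$.
\end{corollary}

Theorem \ref{lmw} is the case where $r=1$, $X$ is smooth and $G$ is its Albanese variety. We also see that Theorem \ref{lmw} remains true for generic $\Z^2$-covers when $X$ is compact. By Theorem \ref{sharp}, the two ranges in Corollary \ref{generic} are sharp for tori and for products of elliptic curves, respectively.

The upper bound also gives a version of the Andreotti--Frankel theorem \cite{AF} for the spaces $X^H$, which need not be Stein.

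\begin{corollary}[homotopy dimension]\label{hdim}
Let $X\subset G$ be any closed subvariety of dimension $n$. Then $X^H$ has the homotopy type of a CW complex of dimension at most $n+\max_B(\rho_H(B)-\dim B)$, where $B$ runs over all semi-abelian subvarieties of $G$.
\end{corollary}

On the level of homology, the method applies to all proper maps.

\begin{theorem}[finite generation of integral Alexander modules]\label{proper}
Let $f\colon Y\to G$ be a proper morphism, with $Y$ smooth of pure dimension $n$, and let $r(f)=\dim(Y\times_GY)-n$. There is a finite set $\BB$ of semi-abelian subvarieties such that, for every $H\subset\Lambda$, the group $H_k(Y\times_GG^H;\Z)$ is finitely generated unless
$$n-r(f)-d\le k\le n+r(f)+e.$$
\end{theorem}

For generic infinite cyclic covers, Theorem \ref{proper} was proved in \cite[Theorems 1.2 and 1.5(2)]{LMW2}. In higher rank, the finiteness of Betti numbers is governed by cohomology jump loci \cite{DF,Su}. The codimension bounds of \cite{LMW3} for these loci are the counterpart of Corollary \ref{generic} for complex coefficients.

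The finiteness of low-dimensional skeleta is governed by the Bieri--Neumann--Strebel--Renz invariants \cite{BR,FGS}. The first of them was determined by Delzant \cite{De} for compact K\"ahler manifolds; see \cite{Ro,Li} for quasi-projective manifolds. In higher degrees, Simpson \cite{Si} and Llosa Isenrich and Py \cite{LP} treat holomorphic $1$-forms with isolated zeros. Together with \cite{FGS}, their work gives a finite $(n-1)$-skeleton for $X^H$ when $X$ is smooth and compact and condition (1) of Corollary \ref{middle} holds. We know of no earlier two-sided bound on the cells for covers of higher rank.

The proof of Theorem \ref{lmw} uses one invariant $1$-form with non-degenerate zeros. In higher rank there is a whole sphere of forms to consider, and degenerate zeros can no longer be avoided. We start instead from a squared distance function on $G^H$. Its distant critical points lie close to cosets of $H$-degenerate subgroups. A correction with bounded gradient makes it concave transversally to these cosets, and this gives the lower bound. For the upper bound we compare its Morse data with vanishing cycles, whose supports we control by the Ax--Schanuel theorem.

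\medskip

Section \ref{pre} contains two lemmas on infinite CW complexes, and Section \ref{morse} the Morse-theoretic tools. In Section \ref{results} we state the technical results and deduce from them everything announced above. Their proofs occupy Sections \ref{structure} and \ref{exhaustions}.

%=====================================
\section{Topological preliminaries}\label{pre}

\begin{definition}
A space has \emph{type $[a,b]$} if it is homotopy equivalent to a CW complex with only finitely many cells of dimension outside $[a,b]$. We allow $b=\infty$.
\end{definition}

Finitely many cells always lie in a finite subcomplex. So a space of type $[a,b]$ is, up to homotopy, a finite complex with cells of dimensions in $[a,b]$ attached. The type is inherited by finite covers.

\subsection{Combining lower and upper bounds}

\begin{lemma}\label{trade}
Let $a<b$. A space of type $[a,\infty]$ and of type $[0,b]$ has type $[a,b]$.
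\end{lemma}

\begin{proof}
We may assume $a\ge1$. Let $K$ be the finite $(a-1)$-skeleton of a model of the first type, and let $Y$ be a model of the second type. Replace $Y$ by the mapping cylinder of a cellular map $K\to Y$ induced by the homotopy equivalence. This adds finitely many cells and makes $(Y,K)$ an $(a-1)$-connected CW pair.

We now use Whitehead's cell trading, cf.\ \cite[\S7]{Co}. Suppose that the lowest cells of $Y\setminus K$ have dimension $j\le a-1$. Each of them is homotopic, relative to its boundary, to a disc in $K$. Attach a $(j+1)$-cell along the sphere formed by the cell and this disc, and then a $(j+2)$-cell along the sphere formed by the new cell and the homotopy. The homotopy type is unchanged. The union of $K$, the $j$-cells and the new $(j+1)$-cells deformation retracts onto $K$. Collapsing it onto $K$ has the net effect of replacing the $j$-cells by $(j+2)$-cells. Do this for $j=0,\dots,a-1$. All cells of dimension less than $a$ then lie in $K$, and the cells created have dimension at most $a+1\le b$.
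\end{proof}

\subsection{Cohomological dimension}

The next lemma is a relative form of Wall's theorem \cite[Theorem E]{Wa}. Local systems are local systems of abelian groups, with no finiteness condition.

\begin{lemma}\label{wall}
Let a CW complex $Y$ be the union of finite subcomplexes $Y_0\subset Y_1\subset\cdots$, and let $b\ge3$. Suppose that $H^j(Y_{k+1},Y_k;L)=0$ for all $j>b$, all $k$ and all local systems $L$ on $Y$. Then $Y$ has type $[0,b]$.
\end{lemma}

\begin{proof}
The tower $H^j(Y_k,Y_0;L)$ is zero for $j>b$ and has surjective maps for $j=b$. By the Milnor sequence, $H^j(Y,Y_0;L)=0$ for $j>b$. We show that $Y$ is obtained from $Y_0$, up to homotopy, by attaching cells of dimension at most $b$. For this we may assume $Y$ connected.

Let $C_*$ be the cellular chain complex of $(Y,Y_0)$ over $\Z[\pi_1(Y)]$. Taking $L$ injective shows that $C_*$ is exact above degree $b$. So $C_{\ge b}$ is a free resolution of $Q=C_b/\partial C_{b+1}$, and the vanishing of $H^{b+1}$ shows that $Q$ is projective. Let $Y'$ be the union of $Y_0$ and the $(b-1)$-skeleton. Since $b\ge3$, we have $\pi_1(Y')=\pi_1(Y)$, and $\pi_b(Y,Y')=Q$ by the Hurewicz theorem. Choose a free module $E$, possibly of infinite rank, with $Q\oplus E$ free. Wedge onto $Y'$ one $(b-1)$-sphere for each basis element of $E$, and map these spheres trivially to $Y$. The $b$-th homotopy group of the resulting map is $Q\oplus E$. After attaching $b$-cells along a basis of it, the map to $Y$ is an isomorphism on $\pi_1$ and on the homology of universal covers. It is therefore a homotopy equivalence.
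\end{proof}

%=====================================
\section{Stratified Morse theory}\label{morse}

\subsection{Morse theory after Goresky--MacPherson}

Let $Y$ be a closed analytic subset of dimension $n$ of a complex manifold, with a complex analytic Whitney stratification. Let $\psi$ be a smooth real function on the manifold, proper and bounded below on $Y$. A point $x$ of a stratum $S$ is \emph{critical} if it is critical for $\psi|_S$. It is a \emph{Morse point} if, in addition, the Hessian of $\psi|_S$ is non-degenerate at $x$ and $d\psi_x$ annihilates no limit of tangent spaces of another stratum. Its \emph{index} $\lambda$ is that of $\psi|_S$. We call $\psi$ a \emph{Morse exhaustion} if all its critical points outside a compact set are Morse points. Put $Y_{\le t}=Y\cap\{\psi\le t\}$.

\begin{theorem}[\cite{GM,Pi,Le}]\label{gm}
With this notation:
\begin{enumerate}
\item The function $\psi$ can be approximated in the strong $C^2$ topology by Morse exhaustions.
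\item Let $t<t'$ be regular values. Then $Y_{\le t}$ is triangulable. If all critical points between these levels are Morse points, then $Y_{\le t'}$ is obtained from $Y_{\le t}$, up to homotopy, by attaching for each of them a pair
$$(D^\lambda,\partial D^\lambda)\times(\operatorname{cone}\LL_S,\LL_S),$$
where $\LL_S$ is the complex link of its stratum.
\item The link $\LL_S$ has the homotopy type of a finite complex of dimension at most $n-\dim S-1$. If $Y$ is a local complete intersection of pure dimension $n$, it has the homotopy type of a bouquet of spheres of that dimension. (It is empty if $\dim S=n$.)
\end{enumerate}
\end{theorem}

Letting $t'$ tend to infinity gives the following.

\begin{corollary}\label{cells}
Suppose that $Y$ has a Morse exhaustion whose critical points outside a compact set satisfy $\dim S-\alpha\le\lambda\le\dim S+\beta$. Then $Y$ has type $[0,n+\beta]$. If $Y$ is a local complete intersection of pure dimension $n$, it has type $[n-\alpha,n+\beta]$.
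\end{corollary}

As in \cite{AF,So,GM}, we estimate indices by the Levi form. In holomorphic coordinates this is $v\mapsto\Hess\psi(v,v)+\Hess\psi(iv,iv)$, up to a positive factor.

\begin{lemma}\label{levi}
Let $x\in S$ be a Morse point. If the Levi form of $\psi$ at $x$ is negative definite on a complex subspace of codimension $\alpha$ of the ambient tangent space, then $\lambda\ge\dim S-\alpha$. If it is positive definite on the whole tangent space, then $\lambda\le\dim S$.
\end{lemma}

\begin{proof}
The Levi form is compatible with restriction to $S$. So in the first case the Hessian $Q$ of $\psi|_S$ satisfies $Q(v)+Q(iv)<0$ on the non-zero vectors of a complex subspace $E\subset T_xS$ with $\dim_\C E\ge\dim S-\alpha$. A real subspace $E'\subset E$ on which $Q\ge0$ has $E'\cap iE'=0$, so $\dim_\R E'\le\dim_\C E$. Hence $\lambda\ge\dim_\C E$. For the second case, apply the first to $-\psi$.
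\end{proof}

\subsection{Bounded coordinates along a foliation}

The next lemma lets us change a Hessian in prescribed directions while changing the gradient by a bounded amount. Fix a Euclidean metric on $\fg$, and write $\Sigma^\delta$ for the open $\delta$-neighborhood of a subset $\Sigma$. For a linear subspace $\fl\subset\fg$, call an open set $\Omega\subset\fg$ \emph{$\fl$-thin} if every connected component of every intersection $\Omega\cap(x+\fl)$ has diameter at most $1$.

\begin{lemma}\label{flat}
Let $\Sigma\subset\fg$ be $H$-invariant, and suppose that $\Sigma^{2\delta}$ is $\fl$-thin. There is a smooth $H$-invariant map $s\colon\fg\to\fl$, bounded with bounded derivative and zero outside $\Sigma^{3\delta}$, such that
$$s(x+v)=s(x)+v$$
for every $x\in\Sigma^\delta$ and all sufficiently small $v\in\fl$.
\end{lemma}

\begin{proof}
Choose real orthonormal coordinates $v_j$ on $\fl$. For $x\in\Sigma^{2\delta}$, let $U_x$ be the component of $0$ in $\{v\in\fl\mid x+v\in\Sigma^{2\delta}\}$. Define $s_0(x)\in\fl$ by
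$$s_0(x)_j=\sup_{v\in U_x}(-v_j)\in[0,1],$$
and put $s_0=0$ outside $\Sigma^{2\delta}$. A path from $0$ in $U_x$ also lies in $U_{x'}$ for $x'$ near $x$. So the coordinates of $s_0$ are lower semicontinuous, and in particular measurable. For $v\in U_x$ we have $U_{x+v}=U_x-v$, whence $s_0(x+v)=s_0(x)+v$.

Let $s$ be the convolution of $s_0$ with a smooth function of integral $1$ supported in the $\delta$-ball. It is $H$-invariant and has the required bounds and support. Let $x\in\Sigma^\delta$, and let $v\in\fl$ have $|v|<\delta-\operatorname{dist}(x,\Sigma)$. Then $v\in U_{x-y}$ for all $|y|\le\delta$, and the identity follows.
\end{proof}

%=====================================
\section{Topology of abelian covers. Statements of results}\label{results}

Here we fix notation and state five results, whose proofs are postponed to Sections \ref{structure} and \ref{exhaustions}. We then derive the theorems of the Introduction.

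\subsection{Invariant forms and the conormal variety}

A subscript $\R$ denotes the real span in $\fg$. Put $\fa=i(\Lambda_T)_\R$, so that $\fg=\fa\oplus\Lambda_\R$. Choose a real inner product for which this sum is orthogonal. The projection to $\fa$ descends to a proper homomorphism $\Log\colon G\to\fa$.

Let $\Gamma$ be the space of invariant holomorphic $1$-forms on $G$, that is, the complex dual of $\fg$. For $w\in\fg$, let $\eta_w\in\Gamma$ be the form with $\Re\eta_w=\langle w,\cdot\rangle$.

Let $X\subset G$ be a closed subvariety of dimension $n$. Fix an algebraic Whitney stratification $\St$ of $X$ with connected strata, and set
$$\CC=\{(x,\eta)\in X\times\Gamma\mid \eta \text{ vanishes on the tangent space at $x$ of the stratum of } x\}.$$
This is the union of the conormal bundles $T_S^*G$. It is a closed algebraic subset of $G\times\Gamma$ by Whitney's condition (a). Put $Z(\eta)=\{x\mid(x,\eta)\in\CC\}$. For $x$ in $\fg$ or in $G^H$, the notation $(x,\eta)\in\CC$ refers to the image of $x$ in $G$. Thus $x\in X^H$ is critical for a function $\psi$ on $G^H$ exactly when $(x,\eta_{\nabla\psi(x)})\in\CC$.

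\begin{proposition}\label{zeros}
There are a constant $C_0$ and a finite set $\BB$ of semi-abelian subvarieties of $G$ with the following properties.
\begin{enumerate}
\item If $(x,\eta_w)\in\CC$, then $|\langle w,\Log x\rangle|\le C_0|w|$.
\item For each non-zero $\eta\in\Gamma$ there are $B\in\BB$ with $\eta|_\fb=0$ and a finite set $F\subset G/B$ such that, whenever $(x_k,\eta_k)\in\CC$ and $\eta_k\to\eta$, the images of the $x_k$ in $G/B$ eventually lie in any given neighborhood of $F$. In particular, $Z(\eta)$ lies over $F$.
\end{enumerate}
\end{proposition}

This is the set $\BB$ of Theorem \ref{main}. Part (2) holds for every non-zero form, and it replaces the Palais--Smale condition proved for generic forms in \cite{LMW1}.

Now fix $H$, and define $d$ and $e$ by \eqref{de}. Let $W\supset\fa$ be the orthogonal complement of $H_\R$, and let $\Phi\colon\fg\to W$ be the orthogonal projection. It descends to a proper map $\Phi\colon G^H\to W$. We note that
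\begin{equation}\label{deg}
\text{if $w\in W\setminus\fa$ and $\eta_w|_\fb=0$, then $B$ is $H$-degenerate.}
\end{equation}
Indeed, $\langle w,\cdot\rangle$ is then a non-zero linear form on $\Lambda_\R$ which vanishes on $H+\Lambda_B$.

\begin{proposition}\label{fibres}
Let $Z\subset G$ be a closed subvariety contained in finitely many cosets of a member of $\BB(H)$. Then for every $p\in W$,
$$\dim_\R\big(Z^H\cap\Phi^{-1}(p)\big)\le\dim_\C Z+e.$$
\end{proposition}

\subsection{Exhaustions of the cover}

\begin{theorem}\label{lower}
The space $X^H$ has a Morse exhaustion whose critical points outside a compact set satisfy $\lambda\ge\dim S-d$. If $d=0$, it can be chosen so that they satisfy $\lambda=\dim S$.
\end{theorem}

\begin{theorem}\label{upper}
There is an exhaustion $X_0\subset X_1\subset\cdots$ of $X^H$ by compact semianalytic sets with the following property. Let $P$ be a bounded $\St$-constructible complex of sheaves of abelian groups on $X$ such that
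\begin{equation}\label{supp}
\dim\supp\mathcal H^j(P)\le m-j\quad\text{for all } j.
\end{equation}
Let $L$ be any local system on $X^H$, and let $\FF$ be the derived tensor product of $L$ with the pullback of $P$. Then $H^j(X_{k+1},X_k;\FF)=0$ for all $j>m+e$ and all $k$.
\end{theorem}

Since Lemma \ref{wall} requires $b\ge3$, curves and surfaces need a supplement.

\begin{theorem}\label{low}
If $n\le2$ and $e=0$, then $X^H$ has a Morse exhaustion whose critical points outside a compact set satisfy $\lambda\le\dim S$.
\end{theorem}

\subsection{Proof of Theorem \ref{main} and its consequences}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $X^H$ has type $[0,n+e]$. If $n+e\ge2n$, any triangulation will do. If $n+e\ge3$, apply Theorem \ref{upper} with $P=\Z_X$ and $m=n$, triangulate $X^H$ compatibly with the sets $X_k$, and use Lemma \ref{wall}. In the remaining cases $n\le2$ and $e=0$, so Theorem \ref{low} and Corollary \ref{cells} apply.

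Now let $X$ be a local complete intersection of pure dimension $n$. If $d=0$, then $X^H$ has type $[n,n]$ by Theorem \ref{lower} and Corollary \ref{cells}. If $d>0$, the same results give type $[n-d,\infty]$, and Lemma \ref{trade} gives type $[n-d,n+e]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{middle}]
Condition (1) gives $d=e=0$, hence (2). If $B\neq0$ is $H$-degenerate, then $X=B$ violates (2), because $B^H$ has infinitely many components. Finally, $G$ itself is never $H$-degenerate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Here $\nu\colon\Lambda\to\Z^r$ is called generic if
$$\rk\nu(\Lambda_B)=\min(r,\rk\Lambda_B)\quad\text{for all } B\in\BB\cup\{G\}.$$
This is a non-empty Zariski open condition. If $B\in\BB$ is $H$-degenerate, then $\rk\nu(\Lambda_B)<r$. Hence $\nu$ is injective on $\Lambda_B$ and $\rk\Lambda_B\le r-1$. The first fact gives $e=0$. The second gives the bounds on $d$, since $\dim B\le\rk\Lambda_B$ in general and $2\dim B=\rk\Lambda_B$ for abelian $B$.
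\end{proof}

\begin{proof}[Proof of Corollary \ref{hdim}]
Apply Theorem \ref{main} to $X\times\{1\}\subset G\times\C^*$ and the subgroup $H\times0$. Let $B'\subset G\times\C^*$ be a semi-abelian subvariety, and let $B$ be the identity component of $B'\cap G$. Then $\rho_{H\times0}(B')-\dim B'\le\rho_H(B)-\dim B$, so $e$ is at most the maximum in the statement. The cover consists of infinitely many copies of $X^H$, and a finite subcomplex misses one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Put $X=f(Y)$ and $Y^H=Y\times_GG^H$. Choose $\St$ so that $f$ is a stratified map. The complex $P=Rf_*\Z_Y$ satisfies \eqref{supp} with $m=n+r(f)$. By duality, for every field $\K$ the complex $Rf_*\K_Y$ lies in perverse degrees at least $n-r(f)$. Its normal Morse data along a stratum $S$ therefore lie in degrees at least $n-r(f)-\dim S$. Its Morse data at a Morse point are these, shifted up by $\lambda$; see \cite[Chapters 5 and 6]{Sc}.

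Pull back to $Y^H$ a sequence of large regular sublevel sets of the function in Theorem \ref{lower}. We get an exhaustion by compact manifolds with boundary $Y_0\subset Y_1\subset\cdots$ such that $H^j(Y_k,Y_0;\K)=0$ for $j<n-r(f)-d$ and every $\K$. Likewise, Theorem \ref{upper} with $L=\K$ gives an exhaustion by compact semianalytic sets with this vanishing for $j>n+r(f)+e$. In both cases the finitely generated groups $H_j(Y_k,Y_0;\Z)$ vanish. Hence $H_j(Y_0;\Z)\to H_j(Y^H;\Z)$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Put $G'=G/B$, $l=n-\dim B$ and $c=\dim G-n\ge1$. Choose a smooth projective compactification of $G'$ with normal crossing boundary and trivial logarithmic cotangent bundle, as in \cite{FK}. Let $Y\subset G'$ be the intersection of $c$ general hyperplane sections; if $l=0$, take a point instead. Then $Y$ is smooth and connected of dimension $l$. For $l>0$, the logarithmic cotangent bundle of its closure has total Chern class $(1-h)^{-c}$, where $h$ is the hyperplane class. So $\chi(Y)\ne0$ in all cases. Let $X$ be the preimage of $Y$ in $G$.

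A non-trivial rank-one local system $L$ on $G'$, over any field, has no cohomology, with or without compact supports. By the Lefschetz hyperplane theorem, $H^j(Y;L)=H^j_c(Y;L)=0$ for $j<l$. The same holds for the dual of $L$. Poincar\'e duality now shows that $H_j(Y;L)=0$ for $j\ne l$, and therefore $H_l(Y;L)\neq0$.

Suppose that $B$ is $H$-degenerate. The image $H'$ of $H$ in $\Lambda'=\pi_1(G')$ has infinite index, so the maximal free quotient of $\Lambda'/H'$ is $\Z^r$ with $r\ge1$. The fraction field $\K$ of $\Q[\Z^r]$ is flat over $\Q[\Lambda'/H']$ and defines a non-trivial rank-one local system $L$ on $G'$. Thus
$$H_l(Y^{H'};\Q)\otimes_{\Q[\Lambda'/H']}\K=H_l(Y;L)\neq0,$$
and $H_l(Y^{H'};\Q)$ is infinite-dimensional.

The surjection of abelian Lie groups $G^H\to(G')^{H'}$ has connected kernel $\fb/(H\cap\Lambda_B)$, so it splits as a map of real Lie groups. Hence $X^H\simeq Y^{H'}\times(S^1)^{\rho_H(B)}$, and the K\"unneth formula completes the proof. \qed

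%=====================================
\section{Invariant forms and real subgroups. Proof of structure results}\label{structure}

\subsection{Proof of Proposition \ref{zeros}}

We compactify the conormal variety and use logarithmic forms, in the spirit of \cite{FK,Hu}. The passage from curves of zeros to subgroups goes back to the compact case in \cite{Si}; see also \cite{LP}.

Resolve and compactify the irreducible components of the projectivization $\PP\CC\subset G\times\PP\Gamma$. We obtain a smooth projective variety $M$, possibly disconnected, a simple normal crossing divisor $D\subset M$, and morphisms
$$\gamma\colon M\to\PP\Gamma,\qquad \pi\colon M\setminus D\to G$$
such that $(\pi,\gamma)$ maps $M\setminus D$ onto $\PP\CC$.

Take local coordinates $t_j$ on $M$ with $D=\{t_1\cdots t_l=0\}$. The composite $M\setminus D\to A$ extends to $M$, and $G\to A$ is a Zariski locally trivial $T$-bundle. Therefore $\pi$ has a multivalued local lift to $\fg$ of the form
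\begin{equation}\label{lift}
h(t)+\frac1{2\pi i}\sum_{j\le l}\mu_j\log t_j,
\end{equation}
with $h$ holomorphic. Here $\mu_j\in\Lambda_T$ is the class of a small loop around $\{t_j=0\}$, so it depends only on the corresponding component of $D$.

Let $\eta(t)\in\Gamma\setminus\{0\}$ be a local holomorphic lift of $\gamma$. On a dense open subset of each component of $M$, the map $\pi$ takes values in one stratum, to which $\eta(t)$ is conormal. So $\eta(t)$ annihilates the derivative of \eqref{lift}. By continuity, the identities
\begin{equation}\label{residue}
\eta(t)(\mu_j)=-2\pi i\,t_j\,\eta(t)(\partial_jh)\quad(j\le l),\qquad \eta(t)(\partial_jh)=0\quad(j>l)
\end{equation}
hold throughout the chart.

Applying $\Log$ to \eqref{lift} gives $\Log h(t)+\frac1{2\pi i}\sum\mu_j\log|t_j|$. Since $t_j\log|t_j|$ is bounded near $0$, it follows from \eqref{residue} that $\eta(t)(\Log\pi(t))$ is locally bounded near every point of $M$. As $M$ is compact, this proves (1).

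For (2), let $B$ be a semi-abelian subvariety. Let $D_B$ be the union of the components of $D$ whose class $\mu_j$ is not in $\fb$. By \eqref{lift}, the composite of $\pi$ with $G\to G/B$ extends to a morphism $\pi_B\colon M\setminus D_B\to G/B$. For $\eta\neq0$, put $M_\eta=\gamma^{-1}([\eta])$. Say that $B$ \emph{absorbs} $\eta$ if
$$\eta|_\fb=0,\qquad M_\eta\cap D_B=\emptyset,\qquad \pi_B(M_\eta)\text{ is finite}.$$
In this case the conclusion of (2) holds with $F=\pi_B(M_\eta)$. Indeed, lift the points $(x_k,[\eta_k])$ to $M\setminus D$. All accumulation points of the lifts lie in $M_\eta$, and $\pi_B$ is continuous there.

We claim that $\eta$ is absorbed by the largest semi-abelian subvariety $B$ on which it vanishes. If a component of $D$ meets $M_\eta$, then its class satisfies $\eta(\mu_j)=0$ by \eqref{residue}. Since $\C\mu_j$ is the Lie algebra of a subtorus of $T$, we get $\mu_j\in\fb$. So $M_\eta\cap D_B=\emptyset$.

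Next, let $C\subset M_\eta$ be an irreducible curve. Near a general point of $C$, all branches of $D$ through that point contain $C$. So the tangent lines of $C$ lie in the span of the $\partial_j$ with $j>l$. The form $\eta$ descends to a form $\bar\eta$ on $G/B$, and locally $\pi_B^*\bar\eta=\eta(dh)$. By \eqref{residue}, this restricts to zero on $C$. The differences of points of $\pi_B(C)$ generate a semi-abelian subvariety of $G/B$. It is the image of a power of $C$ under an alternating sum map, so $\bar\eta$ vanishes on it. By the maximality of $B$, it is zero. Hence $\pi_B$ contracts every curve in $M_\eta$, which proves the claim.

For fixed $B$, the forms absorbed by $B$ make up a constructible subset of $\Gamma\setminus\{0\}$. There are only countably many $B$, since $\Lambda_B$ spans $\fb$ over $\C$. A countable cover of a complex variety by constructible sets has a finite subcover, and such a subcover provides $\BB$. \qed

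\subsection{Proof of Proposition \ref{fibres}}

We use the Ax--Schanuel theorem in the following form. For tori, estimates of the kind we need are related to the dimension formula for amoebas in \cite{DRY}.

\begin{theorem}[\cite{Ax}; see also \cite{Ki}]\label{ax}
Let $Y'\subset\fg$ be a connected, locally closed complex submanifold contained in a translate of a complex linear subspace $\fe$. Let $Z'$ be the Zariski closure of its image in $G$, and let $B$ be the smallest semi-abelian subvariety having a coset which contains $Z'$. Then
$$\dim Y'+\dim B\le\dim Z'+\dim\fe.$$
\end{theorem}

Lift a top-dimensional smooth piece of the real analytic set $Z^H\cap\Phi^{-1}(p)$ to a connected real analytic submanifold $Y\subset\fg$. It lies in a translate of $H_\R$. Choose $y\in Y$ at which $\dim_\C(T_yY+iT_yY)$ is maximal. The complexification of a real analytic parametrization of $Y$ has constant rank near $y$. After shrinking $Y$, its image is a connected complex submanifold $Y'\supset Y$ with $T_yY'=T_yY+iT_yY$. Every holomorphic function on $Y'$ which vanishes on $Y$ is zero.

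Define $Z'$ and $B$ from $Y'$ as in Theorem \ref{ax}. Then $Z'$ is irreducible and contained in $Z$, so $B\in\BB(H)$. Put $\fh=H_\R\cap\fb$. We have $\fb\cap\Lambda_\R=(\Lambda_B)_\R$, because $B$ meets $\Lambda_\R/\Lambda$ in a compact group. So $\fh$ is an intersection of two rational subspaces of $\Lambda_\R$, and
\begin{equation}\label{rho}
\dim_\C(\fh+i\fh)+\dim_\C(\fh\cap i\fh)=\dim_\R\fh=\rho_H(B).
\end{equation}
Now $Y\subset y+\fh$, and hence $Y'\subset y+\fh+i\fh$. Theorem \ref{ax} and \eqref{rho} give
\begin{align*}
\dim_\R Y&=\dim_\C Y'+\dim_\C(T_yY\cap iT_yY)\\
&\le\dim Z'+\dim_\C(\fh+i\fh)-\dim B+\dim_\C(\fh\cap i\fh)\\
&=\dim Z'+\rho_H(B)-\dim B.
\end{align*}
This is at most $\dim Z+e$. \qed

%=====================================
\section{Exhaustion functions}\label{exhaustions}

It remains to prove Theorems \ref{lower}, \ref{upper} and \ref{low}.

\subsection{Proof of Theorem \ref{lower}}

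Since $\BB$ is finite, there is a complex subspace $\fl\subset\fg$ of codimension $d$ with $\fl\cap\fb=0$ for every $H$-degenerate $B\in\BB$. For $\epsilon>0$, consider the $H$-invariant set
$$\Sigma_\epsilon=\big\{x\in\fg\ \big|\ |\Phi x|\ge1/\epsilon,\ \text{and } (x,\eta_w)\in\CC\text{ for some $w$ with }|w-\Phi x|\le\epsilon|\Phi x|\big\}.$$
The gradient of $\frac12|\Phi|^2$ is $\Phi$. So if $\psi$ is a function on $G^H$ with $\nabla\psi-\Phi$ bounded, then its critical points outside a compact set lie in $\Sigma_\epsilon/H$, however large the bound is.

\begin{lemma}\label{thin}
For small $\epsilon$, the neighborhood $(\Sigma_\epsilon)^{2\epsilon}$ is $\fl$-thin.
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence $\epsilon_k\to0$. Then there are points $x_k$ and paths
$$\sigma_k\subset(\Sigma_{\epsilon_k})^{2\epsilon_k}\cap(x_k+\fl)$$
which start at $x_k$, stay in the closed ball of radius $1/2$ about $x_k$, and end on its boundary. The numbers $R_k=|\Phi x_k|$ tend to infinity. After passing to a subsequence, $\Phi x_k/R_k$ converges to a unit vector $w\in W$.

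Let $y_k\in\Sigma_{\epsilon_k}$ be any points within $2\epsilon_k$ of $\sigma_k$, with vectors $w_k$ as in the definition of $\Sigma_{\epsilon_k}$. Then $\Phi y_k/R_k\to w$ and $w_k/R_k\to w$. In particular, $\Log y_k/R_k$ converges to the $\fa$-component $w_\fa$ of $w$. Divide the inequality
$$|\langle w_k,\Log y_k\rangle|\le C_0|w_k|$$
of Proposition \ref{zeros}(1) by $R_k^2$. In the limit we get $|w_\fa|^2=0$. So $w\notin\fa$.

Let $B$ and $F$ be given by Proposition \ref{zeros}(2) for $\eta_w$. By \eqref{deg}, $B$ is $H$-degenerate, so $\fl\cap\fb=0$. Since $(y_k,\eta_{w_k/R_k})\in\CC$, the images of the $y_k$ in $G/B$ approach $F$. This holds for every choice of the $y_k$, so the images of the paths $\sigma_k$ approach $F$ uniformly. These images are connected and $F$ is finite. Hence they lie in balls whose radii tend to $0$. Small balls are evenly covered by $\fg/\fb\to G/B$, so the diameter of the image of $\sigma_k$ in $\fg/\fb$ also tends to $0$. This is impossible, since $\fl\to\fg/\fb$ is injective and $\sigma_k\subset x_k+\fl$ has diameter at least $1/2$.
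\end{proof}

Fix such an $\epsilon$, and let $s$ be the map given by Lemma \ref{flat} for $\Sigma=\Sigma_\epsilon$ and $\delta=\epsilon$.

Suppose first that $d>0$, and put
$$\psi=\tfrac12|\Phi|^2-|s|^2.$$
This function on $G^H$ is proper and bounded below, and $\nabla\psi-\Phi$ is bounded. At points of $\Sigma_\epsilon$ we have
$$\Hess\psi(v,v)=|\Phi v|^2-2|v|^2\le-|v|^2\qquad(v\in\fl).$$
Replace $\psi$ by a Morse exhaustion which is uniformly $C^2$-close to it. Its critical points outside a compact set lie in $\Sigma_\epsilon/H$, where its Levi form is negative definite on $\fl$. Lemma \ref{levi} gives $\lambda\ge\dim S-d$.

Now suppose that $d=0$, so that $\fl=\fg$. For $u\in\fg$, put
$$\psi_u=\tfrac12|\Phi|^2-\tfrac12|\Phi\circ s|^2+\langle u,s\rangle.$$
Again $\psi_u$ is proper and bounded below, and $\nabla\psi_u-\Phi$ is bounded. On each component $U$ of $(\Sigma_\epsilon)^\epsilon$ we have $s(x)=x-c_U$ for a constant $c_U$. So on $U$ the function $\psi_u$ is affine, with gradient $\Phi c_U+u$.

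Let $\Delta\subset\Gamma$ be the union, over all strata $S$, of the critical values of $T^*_SG\to\Gamma$ and of the image of $\overline{T^*_SG}\setminus T^*_SG$. As $\dim T^*_SG=\dim\Gamma$, the set $\Delta$ has measure zero. If $\eta\notin\Delta$, every critical point of a local primitive of $\Re\eta$ is a Morse point. Its index is $\dim S$, by the holomorphic Morse lemma. There are countably many $U$, so we can choose $u$ with $\eta_{\Phi c_U+u}\notin\Delta$ for all of them. Then $\psi_u$ is the required exhaustion. \qed

\subsection{Proof of Theorem \ref{upper}}\label{upperproof}

We push $\FF$ forward to $W$ and use the Morse theory for sheaves of \cite{KS}.

\medskip
\noindent\emph{Step 1: the exhaustion.}
Identify $T^*W$ with $W\times W$, and let
$$\Theta=\{(\Phi x,w)\mid x\in X^H,\ w\in W,\ (x,\eta_w)\in\CC\}.$$
Since $\Phi$ is proper, $\Theta$ is closed, conic, subanalytic and isotropic \cite[\S8.3]{KS}. The micro-support of $\FF$ lies in the pullback of $\CC$. Hence that of $R\Phi_*\FF$ lies in $\Theta$ \cite[Proposition 5.4.4]{KS}.

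Let $\Theta^\circ\subset\Theta$ be the open set where $\Theta$ is a real analytic manifold of dimension $\dim W$ and both projections to $W$ have locally constant rank. Its complement has dimension less than $\dim W$. By Sard's theorem, we can choose $c\in W$ such that the map
$$\Theta\to W,\qquad (p,w)\mapsto p-w,$$
takes the value $c$ only at points of $\Theta^\circ$ where it is a local diffeomorphism. Put $\theta(p)=\frac12|p-c|^2$, and
$$\Pi=\{p\in W\mid (p,p-c)\in\Theta\}.$$
The set $\Pi$ is closed and discrete. Choose $t_0<t_1<\cdots$ tending to infinity, outside $\theta(\Pi)$, with $t_0>\frac12(C_0+|c|)^2$. Let $X_k=X^H\cap\{\theta\circ\Phi\le t_k\}$. These choices do not depend on $P$ or $L$.

For a smooth function $\varphi$ near $p\in W$, write
$$\mu_\varphi=\big(R\Gamma_{\{\varphi\ge\varphi(p)\}}R\Phi_*\FF\big)_p.$$
By the microlocal Morse lemma \cite[\S5.4]{KS}, the complex $R\Gamma(X_{k+1},X_k;\FF)$ is an iterated extension of the complexes $\mu_\theta$ at the points $p\in\Pi$ with $t_k<\theta(p)<t_{k+1}$. Fix such a point and put $w=p-c$. We must show that $\mu_\theta$ lies in degrees at most $m+e$.

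Note that $w\notin\fa$. Otherwise, for $x\in\Phi^{-1}(p)$ with $(x,\eta_w)\in\CC$, we would have
$$\langle w,\Log x\rangle=\langle w,p\rangle\ge|w|^2-|w||c|>C_0|w|,$$
contrary to Proposition \ref{zeros}(1). Let $B$ and $F$ be given by Proposition \ref{zeros}(2) for $\eta_w$. By \eqref{deg},
\begin{equation}\label{cosets}
B\in\BB(H),\quad\text{and $Z(\eta_w)$ lies in finitely many cosets of $B$.}
\end{equation}

\medskip
\noindent\emph{Step 2: comparison with a linear function.}
Let $\ell=\langle w,\cdot\rangle$. Near $(p,w)$, the set $\Theta$ is a conic Lagrangian manifold whose projection to the base has constant rank. So it coincides there with the conormal bundle of a submanifold $N\subset W$. By \cite[Proposition 6.6.1]{KS}, the complex $R\Phi_*\FF$ is microlocally isomorphic at $(p,w)$ to a constant complex $E_N$ on $N$. Consequently, if $\nabla\varphi(p)=w$ and $\varphi|_N$ is Morse--Bott at $p$ of index $\lambda_\varphi$, then $\mu_\varphi\cong E[-\lambda_\varphi]$.

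This applies to $\theta$, whose restriction to $N$ is non-degenerate at $p$ by the choice of $c$. It also applies to $\ell$. Indeed, near $p$ the critical set of $\ell|_N$ is a fiber of the second projection $T^*_NW\to W$. This projection has constant rank, and the kernel of its derivative is identified with the null space of the Hessian of $\ell|_N$.

Up to a constant, $\theta-\ell=\frac12|\cdot-p|^2$. Therefore $\lambda_\theta\le\lambda_\ell$, and it suffices to show that $\mu_\ell$ lies in degrees at most $m+e$.

\medskip
\noindent\emph{Step 3: vanishing cycles.}
By proper base change,
$$\mu_\ell=R\Gamma\big(X^H\cap\Phi^{-1}(p);\mathcal V\big),\qquad\mathcal V=\big(R\Gamma_{\{\ell\circ\Phi\ge\ell(p)\}}\FF\big)\big|_{\Phi^{-1}(p)}.$$
For $x\in X$, let $g_x$ be the local primitive of $\eta_w$ vanishing at $x$, and put $V_x=(R\Gamma_{\{\Re g_x\ge0\}}P)_x$. The stalk of $\mathcal V$ at a point $y$ over $x$ is $V_x\otimes^{\mathbf L}L_y$. Let $Z_j$ be the Zariski closure of the set of $x$ for which $V_x$ has cohomology in some degree $\ge j$. Then $Z_j\subset Z(\eta_w)$, and $\mathcal H^j(\mathcal V)$ is supported on $Z_j^H\cap\Phi^{-1}(p)$.

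We claim that $\dim Z_j\le m-j$. Factor $X\to G/B$ as an open embedding $\iota\colon X\to\overline X$ followed by a projective morphism $q$. Let $z\in F$. The form induced by $\eta_w$ on $G/B$ has a primitive $g$ near $z$ with $g(z)=0$. For $x\in X$ over $z$, the complex $V_x$ is the stalk of the vanishing cycle complex of $\iota_!P$ with respect to $g\circ q$, in the perverse normalization. This complex is analytically constructible, and it inherits the support condition \eqref{supp} from $\iota_!P$; see \cite[\S\S8.6, 10.3]{KS} or \cite[Chapter 6]{Sc}. By Chow's theorem, its restriction to the projective variety $q^{-1}(z)$ is algebraically constructible. The claim follows.

By \eqref{cosets} and Proposition \ref{fibres}, the sheaf $\mathcal H^j(\mathcal V)$ is supported on a compact real analytic set of dimension at most $m-j+e$. So its cohomology vanishes above that degree. The hypercohomology spectral sequence shows that $\mu_\ell$ lies in degrees at most $m+e$. \qed

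\subsection{Proof of Theorem \ref{low}}

Keep $c$, $\theta$, $\Pi$ and $t_0$ from Section \ref{upperproof}. The critical set of $\theta\circ\Phi$ on $X^H$ is the union of the compact sets
$$K_p=Z(\eta_{p-c})^H\cap\Phi^{-1}(p),\qquad p\in\Pi.$$
The Levi form of $\theta\circ\Phi$ is $|\Phi v|^2+|\Phi(iv)|^2$. It is positive semi-definite, with null space $\fn=H_\R\cap iH_\R$.

Fix $p\in\Pi$ with $\theta(p)>t_0$, and let $\Sigma\subset\fg$ be the preimage of $K_p$. Since $\Phi$ is constant on $x+\fn$, each set $\Sigma\cap(x+\fn)$ is complex analytic. We claim that it is discrete. If not, it contains a connected complex submanifold $Y'$ of dimension $1$. Define $Z'\subset Z(\eta_{p-c})$ and $B$ as in Theorem \ref{ax}, and put $\fe=\fn\cap\fb\neq0$. By \eqref{cosets}, $B\in\BB(H)$. Using \eqref{rho}, then $e=0$, and then Theorem \ref{ax} with $\dim Z'\le2$, we get
$$2\dim\fe\le\rho_H(B)\le\dim B\le\dim\fe+1.$$
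So $\dim\fe=1$ and $\rho_H(B)=2$. Thus $H\cap\Lambda_B$ is a lattice in $\fe$, and $\fe$ is the Lie algebra of an elliptic curve $B'\subset B$ with $\rho_H(B')-\dim B'=1$. This contradicts $e=0$ and proves the claim.

It follows that $\Sigma^{2\delta}$ is $\fn$-thin for small $\delta$. Otherwise, for $\delta\to0$ we could take paths as in the proof of Lemma \ref{thin} and translate them by $H$ into a bounded region. A Hausdorff limit of these paths would be a connected subset of some $\Sigma\cap(x+\fn)$ of diameter at least $1/2$.

Choose such a $\delta=\delta_p\le1$ for each $p$, smaller than one tenth of the distance from $p$ to the rest of $\Pi$. Let $s_p$ be the map given by Lemma \ref{flat} with $\fl=\fn$. The supports of the $s_p$ in $G^H$ are compact, disjoint and locally finite. Put
$$\psi=\theta\circ\Phi+\sum_p\epsilon_p|s_p|^2.$$
On the closed $\delta_p/2$-neighborhood of $K_p$, the Levi form of $|s_p|^2$ is positive definite on $\fn$. So for small $\epsilon_p>0$, the Levi form of $\psi$ is positive definite there. For small $\epsilon_p$, the function $\psi$ also has no critical points in the rest of the support of $s_p$, because $\CC$ is closed. We may further assume that $\psi-\theta\circ\Phi$ is bounded.

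Thus $\psi$ is proper and bounded below, and its Levi form is positive definite at every critical point outside a compact set. These properties persist under small perturbations in the strong $C^2$ topology. Theorem \ref{gm}(1) and Lemma \ref{levi} complete the proof. \qed

%=====================================
\end{document}
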